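\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}

\title{Learning to Persuade Privately Informed Receivers\\ with Many Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender repeatedly tries to persuade a receiver who also consults a fixed private source. The sender does not know this source and never sees its signals. Earlier work bounds the sender's regret when the receiver has two actions. We treat arbitrary finite action sets, and show that the cost of learning is governed by the \emph{indifference dimension} $\omega$, the largest dimension of a set of simultaneously optimal actions. With at most $N$ states, actions and private signals, and $B$-bit data, we obtain regret $\widetilde O(N^{O(\omega)}B^{1/3}T^{2/3})$, even if the prior and the receiver's utility are also unknown. Conversely, for every $\omega$ up to order $\log N$, learning can take $N^{\Omega(\omega)}$ rounds when only the private source is unknown. So the polynomial guarantee for two actions does not extend to all games. It does extend, for any number of actions, if the receiver's utility is known and has no ties. Finally, we prove that the offline problem is NP-hard to approximate already with two actions.
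\end{abstract}

\section{Introduction}

In Bayesian persuasion \cite{kg}, a sender who observes the state of the world commits to a rule for disclosing information, in order to influence a receiver's decision. The best rule depends on what else the receiver knows. A retailer that describes its products to a customer, for example, must take into account reviews that the customer has read and the retailer has not.

Vurankaya and Topcu \cite{vt} asked whether a sender can learn to cope with such a source from the receiver's actions. For two actions they obtained regret $\widetilde O(T^{3/4})$, polynomial in the numbers of states and private signals. They left open the case of more actions, and whether the two-action problem can be solved in polynomial time when the source is known.

The restriction to two actions is essential to their method. Each private signal then splits the belief space by one hyperplane, and a single search line crosses all the relevant hyperplanes in the same direction. When the customer chooses among many products, each private signal induces a whole polyhedral subdivision. The sender sees only a noisy mixture of these subdivisions, in which one signal's switch from $a$ to $b$ can cancel another's switch from $b$ to $a$.

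\paragraph{Contributions.}
We answer both questions. Let $N$ bound the numbers of states, actions and private signals, and let $B$ be the bit length of the data. We introduce the indifference dimension $\omega$ of an instance. It is smaller than both the number of actions and the number of states. It equals one, for any number of actions, if the receiver's choice depends only on a posterior mean.
\begin{enumerate}
\item We give an algorithm with regret $\widetilde O(N^{O(\omega)}B^{1/3}T^{2/3})$ that knows neither the private source, nor the prior, nor the receiver's utility (Theorem~\ref{thm:main}(a)). Besides finite precision, it requires only that the sender's payoff does not depend on exact ties.
\item We show that the exponent must grow linearly in $\omega$, even if everything except the private source is known (Theorem~\ref{thm:lower}). In particular, in the model of \cite{vt} with many actions, no algorithm has regret $\mathrm{poly}(N,B)\,T^{1-c}$ for a constant $c>0$.
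\item We show that this obstruction requires equal payoffs. If the receiver's utility is known and no two actions have the same payoff in the same state, as \cite{vt} assume for two actions, the regret is polynomial in $N$ for every $\omega$ (Theorem~\ref{thm:main}(b)).
\item We prove that, with two actions and $n$ states, the offline optimum is NP-hard to approximate within a factor $n^{1-\epsilon}$ (Theorem~\ref{thm:hard}).
\end{enumerate}

\paragraph{Related Work.}
Kolotilin et al.\ \cite{kmzl} study a privately informed receiver whose information structure is known. Hossain et al.\ \cite{hossain} prove that the offline version of our problem is NP-hard when there are many actions. Hardness with two actions is known when receiver types have different utilities \cite{fs}, and for public persuasion of many receivers \cite{dx}. Those reductions are free to let receivers disagree about which action suits a state, which private signals cannot do. Like \cite{dx}, we encode independent sets of a graph as signals.

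Online persuasion was introduced in \cite{ccmg}, for a known list of receiver types. Li and Lin \cite{ll} learn an unknown prior. Bacchiocchi et al.\ \cite{clue} learn both the prior and the receiver's utility, and we use their representation of signals and their finite-precision model. In these last two works the receiver's response to a signal is deterministic. For mixtures of unknown types in Stackelberg games, Bollini et al.\ \cite{bollini} show that action feedback forces regret exponential in the bit length, even in games of constant size. Our upper bound shows that this does not happen when the types arise from private signals.

Several of our tools have earlier sources. The search for jumps along a monotone line follows \cite{vt}. Goldberg and Marmolejo-Coss\'io \cite{gm} use low-dimensional faces to learn a single convex partition from exact queries. We also use an inclusion--exclusion identity of Naiman and Wynn \cite{nw} and the barycentric spanners of \cite{ak}. Our lower bound hides a sequence of choices by matching low-order moments, as Kwon et al.\ \cite{kwon} do for reward-mixing Markov decision processes.

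\section{Preliminaries}

\paragraph{Notation.}
We write $[d]=\{1,\dots,d\}$, $e_i$ for a standard basis vector, $\mathbf 1$ for the all-ones vector, and $\relint$ for relative interior. Inequalities between vectors hold coordinatewise.

\subsection{Persuasion with a Privately Informed Receiver}

An instance has a set $\Theta$ of $n\ge2$ states, a set $A$ of $k\ge2$ actions, and a prior $\mu_0$. The sender and the receiver have utilities $u,u^R:A\times\Theta\to[0,1]$. A private scheme $\phi^R(r\mid\theta)$ sends one of $m$ signals $r\in S^R$, each with positive overall probability. Put $N=\max\{n,k,m\}$.

The sender commits to a scheme $\phi(s\mid\theta)$ with finitely many signals. The receiver sees $s$ and $r$, which are independent given $\theta$, and takes a best response. Ties are broken in favor of the sender, and then by a fixed order on $A$.

We identify a signal $s$ with the vector $x=(\phi(s\mid\theta))_{\theta}$. A scheme is then a finite family of nonnegative vectors $x^s$ with sum $\mathbf 1$. For $x\ge0$ define
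\[
w_r(\theta)=\mu_0(\theta)\phi^R(r\mid\theta),\qquad
\ell_{r,a}(x)=\sum_\theta x_\theta w_r(\theta)u^R(a,\theta),\qquad
A_r(x)=\arg\max_a\ell_{r,a}(x).
\]
Let $a_r(x)\in A_r(x)$ be the action taken after $x$ and $r$. The \emph{profile} in state $\theta$ and the \emph{value} of $x$ are
\[
g_\theta(x)=\sum_r w_r(\theta)\,e_{a_r(x)}\in\mathbb R^A,
\qquad
v(x)=\sum_{\theta,a}x_\theta\, g_\theta(x)_a\,u(a,\theta).
\]
Thus $x_\theta g_\theta(x)_a$ is the probability that the state is $\theta$, the signal is $x$ and the action is $a$. For $t>0$ we have $g_\theta(tx)=g_\theta(x)$ and $v(tx)=tv(x)$. A scheme has value $V(\phi)=\sum_s v(x^s)$, and $V^*=\sup_\phi V(\phi)$.

\subsection{Learning Problem}

The protocol is that of \cite{vt}. In round $t\le T$ the sender commits to a scheme $\phi_t$, a fresh state and both signals are drawn, and the receiver acts. The sender observes the state, its own signal and the action. Its regret is
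\[
R_T=TV^*-\mathbb E\sum_{t=1}^T V(\phi_t).
\]
The sender knows $\Theta$, $A$, $u$, $T\ge2$ and a bound $m$ on the number of private signals. It does not know $\phi^R$. Each theorem states what else it knows.

\section{The Geometry of Persuasion with Many Actions}

Each private signal divides the space of vectors $x$ into convex best-response regions. The following parameter measures how these regions can meet.

\begin{definition}
The \emph{indifference dimension} is the least integer $\omega\ge1$ such that, for every $r$ and every $x>0$, the linear forms $\ell_{r,a}-\ell_{r,b}$ with $a,b\in A_r(x)$ span a space of dimension at most $\omega$.
\end{definition}

These forms vanish at $x$, so $\omega\le\min\{n,k\}-1$. Standard models have small $\omega$ for all $n$, $k$ and $\phi^R$.
\begin{itemize}
\item If actions are real numbers and $u^R$ is strictly concave in the action, there are at most two best responses. Hence $\omega=1$.
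\item Suppose the receiver cares about $d$ posterior moments: $u^R(a,\theta)=\alpha_a+\langle\gamma_a,f(\theta)\rangle+h(\theta)$ with $f(\theta)\in\mathbb R^d$. If $a$ and $b$ are optimal at a posterior $\mu$, then $u^R(a,\cdot)-u^R(b,\cdot)=\langle\gamma_a-\gamma_b,f-\mathbb E_\mu f\rangle$. Hence $\omega\le d$.
\end{itemize}

Call $x$ \emph{strict} if $|A_r(x)|=1$ for every $r$. Along a general line, changes of action under different private signals may cancel in $g_\theta$. Along a coordinate direction they cannot, because all private signals share one utility function.

\begin{lemma}\label{lem:mono}
Let $x$ and $x'=x+te_i$ be strict, with $t>0$ and $i\in\Theta$. If $a_r(x)\neq a_r(x')$, then $u^R(a_r(x'),i)>u^R(a_r(x),i)$, and $\norm{g_\theta(x')-g_\theta(x)}_1\ge2w_r(\theta)$ for every $\theta$.
\end{lemma}

\begin{proof}
Let $a=a_r(x)$ and $b=a_r(x')$. The form $\ell_{r,b}-\ell_{r,a}$ is negative at $x$ and positive at $x'$, so $u^R(b,i)>u^R(a,i)$. Let $S=\{c:u^R(c,i)\ge u^R(b,i)\}$. By the same argument, no private signal moves from an action in $S$ to one outside $S$, while $r$ moves into $S$. So the mass of $g_\theta$ on $S$ rises by at least $w_r(\theta)$, and its mass outside $S$ falls by the same amount.
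\end{proof}

\section{Learning to Persuade with Many Actions}

The algorithm has three obstacles to overcome. The \textbf{first} is that a boundary between two actions may be tiny and lie deep inside the space, while Lemma~\ref{lem:mono} lets us search only along coordinate lines. We need a small family of such lines that finds every boundary.

The \textbf{second} is that the observations do not say which boundaries belong to the same private signal. We therefore do not estimate $\phi^R$. We place the profile in a linear space of small dimension and interpolate.

The \textbf{third} is that $g_\theta(x)$ is expensive to estimate when $x_\theta$ is small. Its contribution to $v(x)$ is then small too, so we treat each scale of $x_\theta$ separately, with a matching accuracy.

We make two assumptions. The first is the precision model of \cite{clue,bollini}.

\begin{assumption}\label{as:bits}
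The entries of $\mu_0$, $\phi^R$ and $u^R$ are fractions whose numerators and denominators have at most $B$ bits. The sender knows $B$.
\end{assumption}

\begin{assumption}\label{as:strict}
Every $x\ge0$ is the limit of strict points $x^j$ with $\liminf_j v(x^j)\ge v(x)$.
\end{assumption}

Assumption~\ref{as:strict} is weaker than the many-action form of Assumption~1 of \cite{vt}. That condition gives, for each $x$, a strict point $x^\circ$ with the same responses, and then $x^j=x+x^\circ/j$ works. We need no quantitative margin.

Call $u^R$ \emph{tie-free} if $u^R(a,\theta)\ne u^R(b,\theta)$ for all $\theta$ and all $a\neq b$. For $k=2$ this is Assumption~2 of \cite{vt}.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:bits} and~\ref{as:strict}, Algorithm~\ref{alg:main} has the following guarantees. Neither requires knowledge of $\mu_0$.
\begin{enumerate}
\item[(a)] If the sender knows a bound $\omega$ on the indifference dimension, then, without knowing $u^R$, it achieves
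\[R_T\le N^{O(\omega)}\,B^{1/3}\,T^{2/3}\log^2T.\]
\item[(b)] If the sender knows $u^R$ and $u^R$ is tie-free, then, whatever the indifference dimension,
\[R_T\le N^{O(1)}\,B^{1/3}\,T^{2/3}\log^2T.\]
\end{enumerate}
\end{theorem}

The bound of \cite{vt} grows polynomially with $1/\min_\theta\mu_0(\theta)$ and with the ratio of the receiver's largest and smallest payoff gaps. Here these quantities enter only through the bit length. On the other hand, \cite{vt} allow irrational data, which we do not. Both guarantees are information-theoretic, and Theorem~\ref{thm:hard} explains why.

\begin{algorithm}[t]
\caption{\textsc{Learn-to-Persuade}}\label{alg:main}
\begin{algorithmic}[1]
\Require $T$, $m$, $B$, and either $\omega$ (case (a)) or a tie-free $u^R$ (case (b))
\State $\beta\gets\min\{1,(B/T)^{1/3}\}$
\For{$\theta\in\Theta$ and $\rho\in\{1,2,4,\dots,2^{\lceil\log_2(1/\beta)\rceil}\}$}
\State $\Omega\gets\textsc{Construct-Simplex}(\theta,\rho)$
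\State $\cH\gets\textsc{Find-Walls}(\Omega)$
\State $\tilde g_{\theta,\rho}\gets\textsc{Interpolate}(\Omega,\cH)$
\EndFor
\State Use the scheme $\textsc{Compute-Signaling}(\{\tilde g_{\theta,\rho}\})$ in all remaining rounds
\end{algorithmic}
\end{algorithm}

Two quantities describe the cost of the subroutines:
\begin{equation}\label{eq:PM}
\begin{aligned}
\text{case (a):}\quad&P=(mk^2+1)(2mk^2+2n)^{3\omega+4},&&M=(mk^2+1)^{2\omega},\\
\text{case (b):}\quad&P=n,&&M=mk^5+1.
\end{aligned}
\end{equation}

\subsection{\textsc{Construct-Simplex}}

Let $\cU$ be the set of all hyperplanes $\{\ell_{r,a}=\ell_{r,b}\}\subset\mathbb R^\Theta$ that can arise from $B$-bit data. Each is specified by $4n$ fractions, so $|\cU|\le2^{8nB}$. The sender knows $\cU$.

Call $x>0$ \emph{regular} if it lies on no member of $\cU$. The connected components of the regular points are open cones, called \emph{chambers}. Every $A_r$ is constant on a chamber, and by Assumption~\ref{as:strict} every chamber contains a strict point. Hence regular points are strict, and $g_\theta$ is constant on chambers.

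Call $x$ \emph{generic} if no nonzero linear form with rational coefficients vanishes at $x$. Positive generic points are regular. Given a state $\theta$ and a scale $\rho$, the subroutine returns
\[
\Omega=\operatorname{conv}\bigl(\{\eta\}\cup\{\eta+\rho e_i:i\ne\theta\}\bigr),
\]
where $\eta$ is generic, $\eta_\theta=1$, and $0<\eta_i<1/n$ for $i\neq\theta$. We take these $\eta_i$ so small that
\begin{equation}\label{eq:cover}
\text{every chamber containing a point with }x_\theta=1\text{ and }\norm{x}_1\le\rho\text{ meets }\relint\Omega.
\end{equation}
It suffices to fix one such point in each of these finitely many chambers and to take $\eta_i$ below all their $i$th coordinates. All vertices of $\Omega$ are generic, because $\rho$ is an integer and $\eta_\theta=1$. Every $x\in\Omega$ has $x>0$, $x_\theta=1$ and $\norm x_1\le3\rho$.

In the next three subsections $\theta$, $\rho$ and $\Omega$ are fixed. A private signal is \emph{heavy} if $w_r(\theta)\ge3\rho\beta$.

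\subsection{\textsc{Estimate} and \textsc{Search}}

For $x\in\Omega$, $\textsc{Estimate}(x)$ uses the two signals $x/\norm x_1$ and $\mathbf 1-x/\norm x_1$ for $K=\widetilde O(k^2/\beta^2)$ rounds. It returns a vector $\hat g(x)$, whose coordinate $a$ is $\norm x_1$ times the fraction of rounds with state $\theta$, the first signal, and action $a$. This is an unbiased estimate of $g_\theta(x)$.

\begin{definition}
$\cE$ is the event that every call to \textsc{Estimate} satisfies $\norm{\hat g(x)-g_\theta(x)}_1\le\rho\beta$.
\end{definition}

A \emph{probe} is a segment $\Omega\cap(p+\mathbb Re_i)$ of positive length, with $p\in\Omega$ generic and $i\ne\theta$. The hyperplanes of $\cU$ cut a probe into intervals of regular points. \textsc{Search} runs a recursive bisection over these intervals and reports a set of hyperplanes (Appendix~\ref{app:search}).

\begin{lemma}\label{lem:search}
On $\cE$, searching a probe takes at most $8nmkB$ calls to \textsc{Estimate}. Every reported hyperplane is one of the true hyperplanes $\{\ell_{r,a}=\ell_{r,b}\}$. Every hyperplane at which a heavy signal changes its action along the probe is reported.
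\end{lemma}

\subsection{\textsc{Find-Walls}}

Let $C_{r,a}=\{x\in\Omega:a\in A_r(x)\}$. If $C_{r,a}$ has the dimension of $\Omega$, call its facets outside the boundary of $\Omega$ \emph{inner facets}. A \emph{wall} of $r$ is the linear hyperplane spanned by an inner facet of some $C_{r,a}$.

In case (b), \textsc{Find-Walls} searches the $n-1$ edges $[\eta,\eta+\rho e_i]$ and returns the reported hyperplanes. In case (a) it starts from $\cH=\emptyset$ and works in passes. Each pass builds a family of probes from the current $\cH$, searches them, and adds the reported hyperplanes to $\cH$. It stops after a pass that adds nothing. The family is defined in Appendix~\ref{app:walls}.

\begin{lemma}\label{lem:walls}
On $\cE$, \textsc{Find-Walls} searches at most $P$ probes, and $|\cH|\le mk^2$. In case (a), $\cH$ contains every wall of every heavy signal.
\end{lemma}

\paragraph{Proof sketch.}
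Because the vertices of $\Omega$ are generic, every wall is visible on a face of $\Omega$ of dimension at most $\omega+1$. On such a face, $\cH$ forms only $N^{O(\omega)}$ cells. We order the cells from bottom to top along a coordinate direction. Once the response is known to be constant below a cell, a few coordinate probes either certify that it is constant on the cell or find a new hyperplane.

\subsection{\textsc{Interpolate}}

Let $X$ be the set of regular points of $\relint\Omega$. From $\cH$, the subroutine builds a space $\cV$ of functions on $X$, of dimension at most $M$, that contains $x\mapsto\mathbb I[a_r(x)=a]$ for every heavy $r$ and every $a$. It then estimates $g_\theta$ at $\dim\cV$ points and interpolates (Appendix~\ref{app:interp}).

\begin{lemma}\label{lem:interp}
On $\cE$, \textsc{Interpolate} makes at most $M$ calls to \textsc{Estimate} and returns $\tilde g_{\theta,\rho}$ with $\norm{\tilde g_{\theta,\rho}(x)-g_\theta(x)}_1\le7mM\rho\beta$ for all $x\in X$.
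\end{lemma}

\paragraph{Proof sketch.}
In case (a), inclusion--exclusion writes the indicator of a region as a sum of terms, each involving only walls that meet at a common point of the region. Such walls have rank at most $\omega$. In case (b), a single hyperplane determines $w_r$ up to scaling and at most $k^2$ choices.

\subsection{\textsc{Compute-Signaling}}

The estimates $\tilde g_{\theta,\rho}$ give an estimate $\hat v(x)$ of the value of every regular signal. The subroutine returns a scheme that nearly maximizes the estimated value (Appendix~\ref{app:commit}).

\begin{lemma}\label{lem:commit}
On $\cE$, the returned scheme has value at least $V^*-42n^2mM\beta$.
\end{lemma}

\paragraph{Putting it together.}
Up to factors polynomial in $N$, $P$, $M$ and $\log T$, exploration lasts $B/\beta^2$ rounds and each later round loses $\beta$. Our choice of $\beta$ balances the two costs. Appendix~\ref{app:main} has the calculation.

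\section{Lower Bounds}

One might attribute the factor $N^{O(\omega)}$ to the sender's ignorance of $u^R$. The next theorem shows that the private source alone forces it.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, and let $N\ge8^d$ be a power of two. There is a family of instances with at most $N$ states, actions and private signals, differing only in $\phi^R$, such that:
\begin{enumerate}
\item[(i)] the prior is uniform and all utilities lie in $\{0,\frac12,1\}$;
\item[(ii)] Assumptions~\ref{as:bits} and~\ref{as:strict} hold with $B=O(\log N)$, and $\omega\le d+1$;
\item[(iii)] for every $T\le N^{d/3-3}$ and every algorithm, even one that knows the family, some member has $R_T\ge T/N^2$.
\end{enumerate}
\end{theorem}

Consider a guarantee $R_T\le N^{e}\,\mathrm{poly}(B)\,T^{1-c}$ for instances with $\omega\le d+1$. Taking the largest admissible $T$ and letting $N$ grow gives $e\ge c(d/3-3)-2$. So the exponent in Theorem~\ref{thm:main}(a) has the right order. Taking $N=8^d$ instead shows that average regret below $N^{-2}$ can require $N^{\Omega(\log N)}$ rounds. This rules out a polynomial guarantee for all games.

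\paragraph{Proof sketch.}
The actions form $d$ rows, and the private signal carries one bit about each action. Any signal of the sender makes at most one action per row competitive. One hidden action in each row has a bit that takes part in a parity relation, which the sender can exploit. Until the sender makes $d-1$ of the hidden actions competitive at once, all the bits that it can test are independent.

\medskip
Our last result concerns a sender who knows the whole instance. For two actions, let $d_{\max}$ and $d_{\min}$ be the largest and smallest values of $|u^R(a_1,\theta)-u^R(a_0,\theta)|$.

\begin{theorem}\label{thm:hard}
Consider instances with two actions and a tie-free $u^R$, in which the sender receives $1$ from $a_1$ and $0$ from $a_0$ in every state.
\begin{enumerate}
\item[(i)] For every $\epsilon>0$, it is NP-hard to approximate $V^*$ within a factor $n^{1-\epsilon}$.
\item[(ii)] For some $\epsilon_0>0$, it is NP-hard to approximate $V^*$ within additive error $\epsilon_0$, even if $d_{\max}/d_{\min}$ is bounded by an absolute constant.
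\end{enumerate}
\end{theorem}

\paragraph{Remark.}
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time learner has regret $\mathrm{poly}(N,B)\,T^{1-c}$ on these instances. Otherwise we could simulate it for polynomially many rounds and evaluate each scheme it uses. By Markov's inequality, the best one would be within $\epsilon_0$ of $V^*$ with probability at least $2/3$.

\section{Conclusion}

A sender can learn to persuade a privately informed receiver with any number of actions. The regret is polynomial in the size of the game if the indifference dimension is bounded, or if the receiver's utility is known and tie-free. In general it is not.

When the receiver's utility is known, our bounds on the exponent match only for $\omega=O(\log N)$. We do not know whether regret $N^{O(\log N)}\mathrm{poly}(B)\,T^{1-c}$ is then always attainable. We have also not addressed the best power of $T$, or data of unbounded precision.

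\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

If $B\ge T$, the claim follows from $R_T\le T$. So assume $B<T$, which gives $\beta=(B/T)^{1/3}$. With $P$ and $M$ from \eqref{eq:PM}, set
\[
Q=n\bigl(1+\lceil\log_2(1/\beta)\rceil\bigr)(8nmkBP+M),
\qquad
K=\bigl\lceil5k^2\beta^{-2}\ln(2kQT)\bigr\rceil.
\]
If the algorithm would make more than $Q$ calls to \textsc{Estimate}, it stops exploring and uses an arbitrary scheme. For the analysis, we let exploration run to its end even if it outlasts the horizon.

Fix a call and condition on the past. By Hoeffding's inequality, each of the $k$ empirical frequencies differs from its mean by more than $\beta/(3k)$ with probability at most
\[
2\exp\bigl(-2K\beta^2/(9k^2)\bigr)\le 1/(kQT).
\]
If none does, the $\ell_1$ error of the call is at most $\norm x_1\beta/3\le\rho\beta$. Hence $\Pr(\cE)\ge1-1/T$.

On $\cE$, Lemmas~\ref{lem:search}--\ref{lem:interp} show that $Q$ calls suffice, and Lemma~\ref{lem:commit} applies. Therefore
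\[
R_T\le QK+42n^2mM\beta T+1.
\]
We have $B/\beta^2=\beta T=B^{1/3}T^{2/3}$ and $\log_2(1/\beta)=O(\log T)$. Since $B<T$, also $\ln(2kQT)=O(\log(NPMT))$. Finally, $P$ and $M$ are $N^{O(\omega)}$ in case (a) and $N^{O(1)}$ in case (b). Both bounds follow. \qed

\section{Proof of Lemma~\ref{lem:search}}\label{app:search}

Consider the probe through a generic point $p$ in direction $e_i$. No member of $\cU$ contains it. We claim that no point of the probe lies on two distinct members $\{f=0\}$ and $\{f'=0\}$ of $\cU$, where $f$ and $f'$ are rational forms. Suppose one did. Then $f(e_i)\ne0$, since $f(p)\neq0$. So $f(e_i)f'-f'(e_i)f$ is a nonzero rational form. It is constant along the probe and vanishes at the common point, hence at $p$. This contradicts genericity.

Thus $\cU$ cuts the interior of the probe into at most $|\cU|+1$ open intervals of regular points, and exactly one hyperplane separates two consecutive intervals. Pick points $p_0,\dots,p_L$ in these intervals, in order. \textsc{Search} starts with the pair $(0,L)$ and handles a pair $(j,j')$ as follows, estimating each point at most once.
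\begin{enumerate}
\item If $\norm{\hat g(p_j)-\hat g(p_{j'})}_1\le2\rho\beta$, discard the pair.
\item Otherwise, if $j'=j+1$, report the hyperplane between $p_j$ and $p_{j'}$.
\item Otherwise, split the pair at $\lfloor(j+j')/2\rfloor$ and handle both halves.
\end{enumerate}

Assume $\cE$. If no private signal has different actions at $p_j$ and $p_{j'}$, the pair is discarded. So some $r$ switches from an action $a$ to another action $b$ at every reported hyperplane, which must then be $\{\ell_{r,a}=\ell_{r,b}\}$.

By Lemma~\ref{lem:mono}, a private signal never returns to an earlier action along the probe. So if a heavy signal changes its action anywhere between $p_j$ and $p_{j'}$, its actions at these two points differ. The same lemma then gives a true distance of at least $6\rho\beta$, and an estimated distance of at least $4\rho\beta$. Such a pair is never discarded, so every change of a heavy signal is reported.

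Each private signal changes its action at most $k-1$ times. Hence at most $m(k-1)$ pairs are split at each depth, and splits occur at no more than $8nB$ depths. The number of calls is at most $2+8nBm(k-1)\le8nmkB$. \qed

\section{Proof of Lemma~\ref{lem:walls}}\label{app:walls}

There are at most $mk^2$ true hyperplanes, so $|\cH|\le mk^2$ by Lemma~\ref{lem:search}. This settles case (b). The rest of the proof concerns case (a).

\paragraph{The probes of a pass.}
For each $J\subseteq\Theta\setminus\{\theta\}$ with $|J|\le\omega+1$, consider the face
\[
\Omega_J=\operatorname{conv}\bigl(\{\eta\}\cup\{\eta+\rho e_j:j\in J\}\bigr).
\]
No nonzero rational form vanishes on all of $\Omega_J$, so almost every point of $\Omega_J$ is generic. The \emph{cells} of $\Omega_J$ are the closures of the components of $\relint\Omega_J\setminus\bigcup\cH$.

If $J\ne\emptyset$, fix $i\in J$ and regard $e_i$ as pointing up. A \emph{floor} of a cell $\Pi$ is a facet $W$ at which $e_i$ points strictly into $\Pi$. The \emph{prism} over $W$ is the polytope
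\[
Z=\Pi\cap(W+\mathbb R_{\ge0}e_i).
\]
The projections of the floors along $e_i$ form a polyhedral subdivision of the projection of $\Pi$, and the prisms are their preimages in $\Pi$. So the prisms have dimension $|J|$, cover $\Pi$, and intersect in common faces.

For every prism $Z$ of every cell of every such $\Omega_J$, the pass searches two kinds of probes.
\begin{itemize}
\item \emph{Vertex probes.} For each vertex $z$ of $Z$, choose a generic $p\in\relint Z$ so close to $z$ that no member of $\cU$ strictly separates $p$ from $z$. Use the probe through $p$ in direction $e_i$.
\item \emph{Facet probes.} For each facet $F$ of $Z$, choose $j\in J$ such that $e_j$ is not parallel to $F$. Use a probe in direction $e_j$ that meets $\relint F$. One exists because generic points are dense in $\Omega_J$.
\end{itemize}

Put $d=\omega+1$ and $s=mk^2+n$. There are at most $s^d$ sets $J$, and each $\Omega_J$ has at most $(|\cH|+1)^d\le s^d$ cells. A cell has at most $s$ facets, so it has at most $s$ prisms. A prism has at most $2s$ facets and at most $(2s)^d$ vertices. A pass therefore has at most $s^{2d+1}((2s)^d+2s)\le(2s)^{3d+1}$ probes. There are at most $mk^2+1$ passes, which gives the bound $P$.

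\medskip
Now let $\cH$ be the final set and fix a heavy signal $r$. We drop $r$ from $\ell_{r,a}$ and $C_{r,a}$. The last pass added nothing, so Lemma~\ref{lem:search} gives:
\begin{equation}\label{eq:quiet}
\text{along each probe of the last pass, $r$ changes its action only on members of $\cH$.}
\end{equation}
Call a set \emph{pure} if it is contained in a single region $C_a$.

\paragraph{Step 1: every cell of every $\Omega_J$ with $|J|\le\omega+1$ is pure.}
We use induction on $|J|$. The claim is trivial for $\Omega_\emptyset=\{\eta\}$. For fixed $J\neq\emptyset$ we use a second induction, on the \emph{height} of a cell. This is the number of members of $\cH$ that are not parallel to $e_i$ and have the cell on their upper side.

Let $W$ be a floor of a cell $\Pi$. The only facet of $\Omega_J$ at which $e_i$ points strictly inward is $\Omega_{J\setminus\{i\}}$. So $W$ is either a cell of $\Omega_{J\setminus\{i\}}$ or a facet of a cell of $\Omega_J$ of smaller height. In both cases $W$ is pure, say $W\subseteq C_b$.

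Each form $\ell_c-\ell_b$ is nonpositive on $W$. It therefore vanishes either on all of $W$ or nowhere on $\relint W$. So $A_r(y)$ is the same set for all $y\in\relint W$. For such $y$ and all small $t>0$, the set $A_r(y+te_i)$ consists of the actions $c\in A_r(y)$ with the largest slope $\ell_c(e_i)$. This set does not depend on $y$ either. Call it $A_W$.

Let $z$ be a vertex of the prism $Z$ over $W$, and let $p$ be the point chosen for its vertex probe. Then $p=y+te_i$ for some $y\in\relint W$ and $t>0$. The segment $(y,p]$ lies in $\relint\Pi$, so it meets no member of $\cH$. By \eqref{eq:quiet}, the action of $r$ is the same at all its regular points. Thus $A_W=\{a_r(p)\}$. No member of $\cU$ strictly separates $p$ from $z$, so $a_r(p)\in A_r(z)$. The single action in $A_W$ is therefore optimal at every vertex of $Z$, and by convexity on all of $Z$.

Suppose that two prisms of $\Pi$ share a facet $F$ and have different actions. The probe for $F$ passes from the relative interior of one prism to that of the other. It does so at a point of $\relint\Pi$, which lies on no member of $\cH$. This contradicts \eqref{eq:quiet}. Since $\Pi$ is convex, any two of its prisms are joined by a chain of prisms sharing facets. So all have the same action, and $\Pi$ is pure.

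\paragraph{Step 2: every wall of $r$ belongs to $\cH$.}
Let $F$ be an inner facet of $C_a$, let $H$ be its wall, and take $p\in\relint F$. For $b\in A_r(p)$, the form $\ell_b-\ell_a$ is nonpositive on $F$ and zero at $p$, so it vanishes on $H$. At least one of these forms is nonzero, since otherwise $p\in\relint C_a$. Hence $H=\{f_H=0\}$ for a rational form $f_H$, and
\begin{equation}\label{eq:mult}
\text{the forms $\ell_b-\ell_a$ with $b\in A_r(p)$ are multiples of $f_H$, not all zero.}
\end{equation}

Let $z$ be a vertex of $F$, and hence of $C_a$. By \eqref{eq:mult}, $A_r(p)\subseteq A_r(z)$. Let $\Phi$ be the face of $\Omega$ with $z\in\relint\Phi$, and let $D$ be the linear space parallel to $\Phi$. Put
\[
E=\operatorname{span}\{\ell_b-\ell_a:b\in A_r(z)\}.
\]
Since $z>0$, we have $\dim E\le\omega$. We claim that the evaluation map $D\to E^*$, which sends $\xi$ to $(f\mapsto f(\xi))$, is a bijection.
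\begin{itemize}
\item Suppose all $f\in E$ vanish at $\xi\in D$. Then $z\pm t\xi\in C_a$ for small $t$. Since $z$ is a vertex, $\xi=0$. So the map is injective.
\item Suppose the map is not surjective. Then some nonzero $f\in E$ vanishes on $D$. Both $E$ and $D$ have rational bases, so $f$ can be chosen rational. As $f(z)=0$, it vanishes on $\Phi$, and hence at a vertex of $\Omega$. But these vertices are generic.
\end{itemize}
In particular $\dim\Phi\le\omega$. So $\Phi$ has at most $\omega+1$ vertices, and $\Phi\subseteq\Omega_J$ for some $J$ with $|J|\le\omega+1$.

Choose $\xi\in D$ with $f(\xi)=f(p)$ for all $f\in E$. For small $t>0$, the point $y=z+t\xi$ lies in $\relint\Phi$ and satisfies $A_r(y)\subseteq A_r(z)$. Moreover $f(y)=tf(p)$ for all $f\in E$, so the actions in $A_r(z)$ are ranked in the same way at $y$ and at $p$. Hence $A_r(y)=A_r(p)$.

By \eqref{eq:mult}, $y\in H$, and in a small ball around $y$ no action is optimal on both open sides of $H$. The hyperplane $H$ does not contain $\Phi$, whose vertices are generic. So $f_H$ takes both signs on $\Omega_J$ inside this ball, and $H$ meets $\relint\Omega_J$ inside the ball.

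No other member $\{f'=0\}$ of $\cU$ has the same intersection with the affine hull of $\Omega_J$ as $H$. Otherwise $f'=cf_H$ on that hull, where $c$ is rational, as one sees by evaluating both forms on the vectors $e_j$ with $j\in J$. Then the nonzero rational form $f'-cf_H$ would vanish at $\eta$.

Suppose $H\notin\cH$. By the last two paragraphs, the ball contains a point of $H\cap\relint\Omega_J$ that lies on no member of $\cH$. This point is in the relative interior of a cell, and that cell is not pure. This contradicts Step~1. \qed

\section{Proof of Lemma~\ref{lem:interp}}\label{app:interp}

Write $\chi_{r,a}(x)=\mathbb I[a_r(x)=a]$ for $x\in X$. We first construct a space $\cV$ of dimension at most $M$ that contains $\chi_{r,a}$ for all heavy $r$ and all $a$.

\paragraph{The space in case (a).}
Let $L$ be an intersection of at most $\omega$ members of $\cH$, where the empty intersection is $\mathbb R^\Theta$. The members of $\cH$ that contain $L$ have normals of rank at most $\omega$. So they cut $\mathbb R^\Theta$ into at most $(|\cH|+1)^\omega$ open cones. Let $\cV$ be spanned by the indicators of these cones, over all $L$. There are at most $(|\cH|+1)^\omega$ choices of $L$, so $\dim\cV\le M$.

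Fix a heavy $r$ and an action $a$, and let $C=C_{r,a}$. If $C$ has smaller dimension than $\Omega$, then $\chi_{r,a}=0$. Otherwise let $F_1,\dots,F_h$ be the inner facets of $C$. Their walls $H_1,\dots,H_h$ belong to $\cH$ by Lemma~\ref{lem:walls}. Let $I_j(x)$ indicate that $x$ lies on the open side of $H_j$ that misses $C$. Let $\Sigma$ consist of the empty set and all $\sigma\subseteq[h]$ with $\bigcap_{j\in\sigma}F_j\neq\emptyset$. We use the following form of the identity of \cite{nw}:
\begin{equation}\label{eq:nw}
\chi_{r,a}(x)=\sum_{\sigma\in\Sigma}(-1)^{|\sigma|}\prod_{j\in\sigma}I_j(x)\qquad(x\in X).
\end{equation}

If $x\in C$, only the empty set contributes, and both sides equal $1$. Suppose $x\notin C$. Since $x\in\relint\Omega$, the facets of $C$ visible from $x$ are exactly the $F_j$ with $I_j(x)=1$. Each ray from $x$ that meets $C$ meets the union of these facets in exactly one point. So central projection from $x$ maps this union homeomorphically onto a convex polytope, and the union has Euler characteristic $1$. Each nonempty intersection of facets also has Euler characteristic $1$. Inclusion--exclusion for the Euler characteristic now shows that the nonempty sets $\sigma$ contribute $-1$ in total. Both sides of \eqref{eq:nw} are then $0$.

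Take a nonempty $\sigma\in\Sigma$ and a point $z\in\bigcap_{j\in\sigma}F_j$. By \eqref{eq:mult}, each $H_j$ with $j\in\sigma$ has the form $\{\ell_{r,b}=\ell_{r,a}\}$ with $b\in A_r(z)$. These forms have rank at most $\omega$. So $L=\bigcap_{j\in\sigma}H_j$ is an intersection of at most $\omega$ members of $\cH$, and $\prod_{j\in\sigma}I_j$ is constant on each cone defined by $L$. Thus every term of \eqref{eq:nw} lies in $\cV$.

\paragraph{The space in case (b).}
For each $H\in\cH$, with normal $\nu$, and each pair of actions $a\ne b$, form the candidate vector
\[
w(i)=\left|\frac{\nu_i}{u^R(a,i)-u^R(b,i)}\right|\qquad(i\in\Theta).
\]
For each candidate $w$ and action $c$, take the indicator that $c$ maximizes $\sum_i x_iw(i)u^R(\cdot,i)$. Let $\cV$ be spanned by these indicators and the constants. Then $\dim\cV\le mk^5+1$.

Let $r$ be heavy. If $r$ changes its action on none of the searched edges, then $a_r(\eta)$ is optimal at every vertex of $\Omega$, and hence on $\Omega$. In that case each $\chi_{r,c}$ is constant. Otherwise some hyperplane $\{\ell_{r,a}=\ell_{r,b}\}$ was reported. The corresponding candidate is a positive multiple of $w_r$, so again each $\chi_{r,c}$ lies in $\cV$.

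\paragraph{Interpolation.}
Let $f_1,\dots,f_{M'}$ be a basis of $\cV$, and let $f=(f_1,\dots,f_{M'})$. The vectors $f(x)$ with $x\in X$ form a finite set that spans $\mathbb R^{M'}$. As in \cite{ak}, choose $y_1,\dots,y_{M'}\in X$ to maximize $|\det(f(y_1),\dots,f(y_{M'}))|$. By Cramer's rule,
\[
f(x)=\sum_jc_j(x)f(y_j),\qquad |c_j(x)|\le1 .
\]
The subroutine calls \textsc{Estimate} at each $y_j$ and returns $\tilde g_{\theta,\rho}(x)=\sum_jc_j(x)\hat g(y_j)$.

Write $g_\theta=g'+g''$, where $g'$ collects the heavy signals. Every coordinate of $g'$ lies in $\cV$, so $g'(x)=\sum_jc_j(x)g'(y_j)$. Therefore
\[
\tilde g_{\theta,\rho}(x)-g_\theta(x)=\sum_jc_j(x)\bigl(\hat g(y_j)-g_\theta(y_j)\bigr)+\sum_jc_j(x)g''(y_j)-g''(x).
\]
At every point $\norm{g''}_1\le3m\rho\beta$. So on $\cE$ the right side has norm at most $M\rho\beta+3m(M+1)\rho\beta\le7mM\rho\beta$. \qed

\section{Proof of Lemma~\ref{lem:commit}}\label{app:commit}

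Let $x$ be regular. For each $\theta$ we define an estimate $\bar g_\theta(x)$ of $g_\theta(x)$.

If $x_\theta<\beta\norm x_1$, put $\bar g_\theta(x)=0$. Otherwise let $\rho$ be the least power of two with $\rho\ge\norm x_1/x_\theta$. This scale was explored, and $x_\theta\rho\le2\norm x_1$. Apply \eqref{eq:cover} to $x/x_\theta$. It shows that the chamber of $x$ contains a point $x'$ in the relative interior of the simplex for $(\theta,\rho)$. Put $\bar g_\theta(x)=\tilde g_{\theta,\rho}(x')$.

We have $g_\theta(x')=g_\theta(x)$ and $\norm{g_\theta(x)}_1\le1$. So, using Lemma~\ref{lem:interp} in the second case, both cases give
\[
x_\theta\norm{\bar g_\theta(x)-g_\theta(x)}_1\le14mM\beta\norm x_1 .
\]
Define $\hat v(x)$ like $v(x)$, with $\bar g_\theta$ in place of $g_\theta$. Then $|\hat v(x)-v(x)|\le14nmM\beta\norm x_1$.

A \emph{partial scheme} is a finite family of regular points $x^s$ with $\sum_sx^s\le\mathbf 1$. It satisfies $\sum_s\norm{x^s}_1\le n$. So $\sum_s\hat v(x^s)$ is within $\varepsilon=14n^2mM\beta$ of $\sum_sv(x^s)$. \textsc{Compute-Signaling} chooses a partial scheme whose estimated value is within $\varepsilon$ of the supremum. It completes it with the signal $\mathbf 1-\sum_sx^s$, whose value is nonnegative.

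It remains to show that partial schemes achieve values arbitrarily close to $V^*$. Take any scheme $\{x^s\}$. Assumption~\ref{as:strict} lets us replace each $x^s$ by a nearby strict point, with arbitrarily small loss. The function $v$ is continuous at strict points and regular points are dense, so the new points can be taken regular. Multiplying them by a factor arbitrarily close to $1$ gives a partial scheme. Hence the returned scheme has value at least $V^*-3\varepsilon$. \qed

\section{Proof of Theorem~\ref{thm:lower}}

\paragraph{The instances.}
Let $q=N/4^d$. Then $q=2^h$ for an integer $h$, and $q\ge N^{1/3}$. Below, $i$ ranges over $[d]$ and $j$ over $\mathbb F_2^h$. The states are $\theta_0$, $\theta_1$, and two states $\theta^+_{ij},\theta^-_{ij}$ for each pair $(i,j)$. So $n=2dq+2\le N$. The prior is uniform. We write $x_0,x_1,x^\pm_{ij}$ for the coordinates of a signal.

The actions are $\mathsf{win}$, $\mathsf{lose}$, and one action $a_{ij}$ for each pair. The receiver's utility is $u^R=(1+\bar u)/2$, where the nonzero entries of $\bar u$ are
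\[
\begin{gathered}
\bar u(\mathsf{lose},\theta_0)=1,\qquad \bar u(\mathsf{lose},\theta_1)=-1,\\
\bar u(a_{ij},\theta^+_{ij})=1,\qquad \bar u(a_{ij},\theta^-_{ij})=-1,\qquad \bar u(a_{ij},\theta^+_{ij'})=-1\quad(j'\ne j).
\end{gathered}
\]
The sender has $u(\mathsf{win},\theta_0)=1$ and $u(\mathsf{lose},\theta_0)=0$. All other entries of $u$ are $1/2$.

The family is indexed by a \emph{key} $\kappa\in(\mathbb F_2^h)^d$. A private signal is a triple $r=(\alpha,\alpha',\gamma)\in\mathbb F_2^d\times\mathbb F_2^d\times\mathbb F_2^h$, so $m=N$. It defines the bits
\[
\sigma_0=\sum_i\alpha'_i,\qquad
\sigma_{ij}=\begin{cases}\alpha'_i&\text{if }j=\kappa_i,\\ \alpha_i+\langle j,\gamma\rangle&\text{if }j\ne\kappa_i.\end{cases}
\]
The private scheme is given by
\begin{equation}\label{eq:density}
m\,\phi^R(r\mid\theta)=
\begin{cases}
1&\text{if }\theta=\theta_0\text{ or }\theta=\theta^+_{ij},\\
1+(-1)^{\sigma_0}&\text{if }\theta=\theta_1,\\
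1+\frac12(-1)^{\sigma_{ij}}&\text{if }\theta=\theta^-_{ij}.
\end{cases}
\end{equation}
Each bit is a nonzero linear function of $r$, so these are probability distributions. Property (i) holds, and $B=O(\log N)$.

Put $\lambda_{ij}(x)=x^+_{ij}-\sum_{j'\ne j}x^+_{ij'}$. After removing a term common to all actions and a positive factor, the receiver's scores are
\[
\ell_{\mathsf{win}}=0,\qquad
\ell_{\mathsf{lose}}=x_0-\bigl(1+(-1)^{\sigma_0}\bigr)x_1,\qquad
\ell_{ij}=\lambda_{ij}(x)-\bigl(1+\tfrac12(-1)^{\sigma_{ij}}\bigr)x^-_{ij}.
\]
Call $(i,j)$ \emph{live} at $x$ if $\lambda_{ij}(x)>0$. For each $i$ at most one pair is live.

If a pair is not live, its score is either negative for all $r$ or zero for all $r$. Since $\ell_{\mathsf{win}}=0$, its bit has no effect on $A_r(x)$. The sender's ranking of tied actions depends only on whether $x_0>0$. Hence
\begin{equation}\label{eq:local}
\text{$a_r(x)$ is a function of $x$, $\sigma_0$ and the live bits, and this function is the same for all keys.}
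\end{equation}

\paragraph{Property (ii).}
If $x>0$, pairs that are not live have negative scores. So $|A_r(x)|\le d+2$, and $\omega\le d+1$.

For each $r$ the scores are distinct linear forms, so strict points are dense. We always have $|v(x)-\norm x_1/(2n)|\le x_0$, so $v$ is continuous wherever $x_0=0$. Assumption~\ref{as:strict} holds at those points.

If $x_0>0$, decrease $x_0$ by $2t$ and increase every $x^-_{ij}$ by $t$. This leaves $\ell_{\mathsf{win}}$ unchanged, lowers each $\ell_{ij}$ by $t/2$ or $3t/2$, and lowers $\ell_{\mathsf{lose}}$ by $2t$. For small $t>0$, every remaining best response is therefore one of the sender's favorites in $A_r(x)$. The same holds at all sufficiently close strict points. Letting $t\to0$ verifies Assumption~\ref{as:strict}.

\paragraph{The value of knowing the key.}
Consider the following scheme, in which unlisted coordinates are zero.
\begin{itemize}
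\item The first signal has $x_0=\frac14$, $x_1=1$, and $x^+_{i\kappa_i}=x^-_{i\kappa_i}=1$ for all $i$. Then $\ell_{i\kappa_i}=-\frac12(-1)^{\alpha'_i}$, all other $\ell_{ij}$ equal $-1$, and $\ell_{\mathsf{lose}}\le\frac14$. If $\alpha'\ne0$, the receiver takes some $a_{i\kappa_i}$. If $\alpha'=0$, then $\sigma_0=0$ and $\ell_{\mathsf{lose}}<0$, so the receiver takes $\mathsf{win}$.
\item The second signal has $x_0=\frac34$ and $x^+_{1j}=1$ for one $j\ne\kappa_1$. The receiver takes $a_{1j}$.
\item The third signal is the remainder. It has $x_0=0$.
\end{itemize}
Since $n\le N$ and $16\cdot2^d\le N$, this gives
\begin{equation}\label{eq:gain}
V^*\ge\frac12+\frac{2^{-d}}{8n}\ge\frac12+\frac2{N^2}.
\end{equation}

\paragraph{Signals that miss the key.}
Call $x$ \emph{revealing} if at least $d-1$ of the key pairs $(i,\kappa_i)$ are live at $x$. Suppose $x$ is not revealing. Let $I$ consist of the live pairs and any one further pair. We claim that $\sigma_0$ and the $\sigma_{ij}$ with $(i,j)\in I$ are linearly independent over $\mathbb F_2$.

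The set $I$ contains at most $d-1$ key pairs. Their bits and $\sigma_0$ are therefore independent functions of $\alpha'$. The other bits are functions of $(\alpha,\gamma)$. There is at most one of them for each $i$, except that one $i$ may have two, say $(i,j)$ and $(i,j')$. A nonempty vanishing sum must contain each $\alpha_i$ an even number of times, so it must consist of these two. But their sum is $\langle j+j',\gamma\rangle$, which is not the zero function. This proves the claim. So, for uniform $r$, these bits are independent and uniform.

Define a \emph{reference receiver} whose private signal consists of $dq+1$ unconstrained bits $\sigma_0,\sigma_{ij}$. Its density with respect to the uniform distribution is the right side of \eqref{eq:density}. This receiver does not depend on $\kappa$. In each state the density involves at most one bit. So the claim and \eqref{eq:local} show that, given any state and any signal that is not revealing, the true and reference receivers have the same action distribution.

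Next, given any state and such a signal, the sender's expected payoff is at most $1/2$. Only the state $\theta_0$ needs an argument. There $r$ is uniform and $x_0>0$. Let $G$ be the event that all live pairs have nonpositive scores. By the claim, $G$ is independent of $\sigma_0$. The action $\mathsf{win}$ requires both $G$ and $\sigma_0=0$. If $G$ holds and $\sigma_0=1$, the action is $\mathsf{lose}$. Hence $\Pr(\mathsf{win})\le\frac12\Pr(G)\le\Pr(\mathsf{lose})$, as needed.

\paragraph{Property (iii).}
Draw $\kappa$ uniformly, and run the algorithm against the reference receiver. The signals that are sent are independent of $\kappa$, and each has at most one live pair for each $i$. So each is revealing with probability at most $dq^{-(d-1)}$.

For each fixed key, the true run and the reference run have the same distribution up to and including the sending of the first revealing signal. Using $d\le N^{1/3}$, the true run therefore sends a revealing signal within $T$ rounds with probability at most
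\[
Tdq^{-(d-1)}\le N^{d/3-3}\,N^{1/3}\,N^{-(d-1)/3}\le N^{-2}.
\]
So the sender's expected payoff in every round is at most $\frac12+N^{-2}$. By \eqref{eq:gain}, the regret averaged over keys is at least $T/N^2$. Some key attains this bound. \qed

\section{Proof of Theorem~\ref{thm:hard}}

We use two known facts about the independence number $\alpha(G)$ of a graph on $h$ vertices. For every $\epsilon>0$, it is NP-hard to approximate within a factor $h^{1-\epsilon}$ \cite{zuck}. For some $\epsilon_1>0$, it is NP-hard to approximate within a factor $1+\epsilon_1$ on graphs of maximum degree three \cite{alimonti}.

\paragraph{The reduction.}
Let $G$ be a graph on $[h]$ with maximum degree $\Delta\ge1$, and let $c:[h]\to[h]$ be a proper coloring. Fix a rational $\delta\in(0,\frac12)$ and put $D=\Delta/\delta^2$.

The states are $0,1,\dots,h$, with $\mu_0(0)=\delta$ and $\mu_0(i)=(1-\delta)/h$ for $i\in[h]$. The private signals are $1,\dots,h$. In state $i\in[h]$, each neighbor of $i$ with a smaller color is sent with probability $\delta/\Delta$. The signal $i$ is sent with the remaining probability, which is at least $1-\delta$. Put $Y_i=w_i(i)D^{c(i)}$ and $Y=\sum_iY_i$. In state $0$, signal $i$ is sent with probability $Y_i/Y$.

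The receiver's gain from $a_1$ over $a_0$ is $Y/\delta$ in state $0$ and $-D^{c(i)}$ in state $i\in[h]$. A common rescaling places the utilities in $[0,1]$. The instance is tie-free and can be written down in polynomial time.

Divide the receiver's expected gain by $Y_i$. After $x$ and the private signal $i$, the receiver takes $a_1$ exactly when
\begin{equation}\label{eq:accept}
x_0\ \ge\ x_i+\sum_{j\sim i,\ c(j)>c(i)}\tau_{ij}x_j,
\qquad\text{where}\quad
\tau_{ij}=\frac{(\delta/\Delta)\,D^{c(j)-c(i)}}{\phi^R(i\mid i)}\ge\frac1\delta .
\end{equation}
A small increase of $x_0$ makes $x$ strict and changes no action, so Assumption~\ref{as:strict} holds. We claim that
\begin{equation}\label{eq:mis}
\bigl|V^*-\alpha(G)/h\bigr|\le3\delta.
\end{equation}

For the lower bound, let $I$ be a maximum independent set. Send one signal exactly in the states of $I\cup\{0\}$. Every $i\in I$ satisfies \eqref{eq:accept}, so $V^*\ge(1-\delta)^2\alpha(G)/h\ge\alpha(G)/h-2\delta$.

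For the upper bound, fix a signal $x$, and let $S$ be the set of $i$ that satisfy \eqref{eq:accept}. Each $i\in S$ has $x_i\le x_0$. The set $\{i\in S:x_i>\delta x_0\}$ is independent. Indeed, if it contained neighbors $i$ and $j$ with $c(j)>c(i)$, then $\tau_{ij}x_j>x_0$ would violate \eqref{eq:accept} for $i$. Hence
\[
\sum_{i\in S}x_i\le(\alpha(G)+\delta h)\,x_0 .
\]
With probability at least $1-2\delta$, the state is a vertex and the private signal equals it. Every scheme has $\sum_sx^s_0=1$, so
\[
V(\phi)\le2\delta+\frac1h\sum_s(\alpha(G)+\delta h)\,x^s_0=\frac{\alpha(G)}h+3\delta .
\]
This proves \eqref{eq:mis}.

\paragraph{Part (i).}
Take $c(i)=i$ and $\delta=1/(6h)$. Then $hV^*$ lies between $\alpha(G)/2$ and $3\alpha(G)/2$, and $n=h+1$. An $n^{1-\epsilon}$-approximation of $V^*$ would thus give an $h^{1-\epsilon/2}$-approximation of $\alpha(G)$ for all large $h$.

\paragraph{Part (ii).}
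Let $\Delta=3$, and let $c$ be a greedy coloring with at most four colors. Then $\alpha(G)/h\ge\frac14$. Choose constants $\delta$ and $\epsilon_0$ small enough in terms of $\epsilon_1$. By \eqref{eq:mis}, an additive $\epsilon_0$-approximation of $V^*$ then gives a $(1+\epsilon_1)$-approximation of $\alpha(G)$. Finally, $D/4\le Y\le D^4$, so all gains have absolute value between $D/2$ and $D^4/\delta$. Hence $d_{\max}/d_{\min}$ is bounded by a constant. \qed

\end{document}
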